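\documentclass[a4paper]{amsart}
\usepackage[body={140mm,230mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[A short proof of non-exponential decay]{An Euler-Bernoulli beam with dynamic boundary control: a short proof of the eigenvalue asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inhomogeneous cantilever with a tip body and the dynamic boundary controller of Kugi and Thull. Mileti\'c and Arnold found a two-term asymptotic formula for its eigenvalues and deduced that the system is \emph{not exponentially} stable. We give a short, self-contained proof of their theorem. It uses no asymptotic fundamental system and expands no characteristic determinant. An elementary estimate compares the eigenfunctions with the modes of a clamped beam, and Green's identity then yields the second term of the formula.

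In a brief second part we also shorten the proofs of the energy identity and of the error bound for their fully discrete finite element method.
\end{abstract}

\maketitle

\section{Model}

A clamped Euler-Bernoulli beam (EBB) carrying a rigid body is a basic model in the control of flexible structures. Littman and Markus \cite{LM} showed that velocity feedback at the tip may give arbitrarily slow decay. Rao \cite{Rao} explained this by a compact perturbation argument (cf.\ \cite{Gibson}, and \cite{GMO} for a recent variant), and he obtained exponential decay with feedback of higher order. Such arguments do not locate the eigenvalues. For beams with variable coefficients, spectral asymptotics were derived by Guo \cite{Guo1,Guo2}.

We study the closed-loop system that Kugi and Thull \cite{KT} designed for a piezoelectric cantilever, in the inhomogeneous version of Mileti\'c and Arnold \cite{MA}. Write $\gamma_1w:=w_x(L)$ and $\gamma_2w:=w(L)$. For $t>0$ the deflection $u(t,x)$ satisfies
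\begin{equation}\label{model}
\begin{aligned}
\mu u_{tt}+(\Lambda u_{xx})_{xx}&=0,\qquad 0<x<L,\\
u(t,0)=u_x(t,0)&=0,\\
J\gamma_1u_{tt}+(\Lambda u_{xx})(t,L)+\Theta_1&=0,\\
M\gamma_2u_{tt}-(\Lambda u_{xx})_x(t,L)+\Theta_2&=0.
\end{aligned}
\end{equation}
The density $\mu$ and the rigidity $\Lambda$ are strictly positive functions in $C^4[0,L]$. The tip body has mass $M>0$ and moment of inertia $J>0$, and we also write $M_1:=J$, $M_2:=M$. For $j=1,2$ the control law is
\begin{equation}\label{control}
(\zeta_j)_t=A_j\zeta_j+b_j\gamma_ju_t,\qquad
\Theta_j=k_j\gamma_ju+c_j\cdot\zeta_j+d_j\gamma_ju_t,
\end{equation}
with Hurwitz matrices $A_j\in\mathbb R^{N\times N}$, vectors $b_j,c_j\in\mathbb R^N$, and $k_j,d_j>0$. As in \cite{KT,MA}, the transfer functions
\[
\cG_j(\lambda):=c_j\cdot(\lambda-A_j)^{-1}b_j+d_j
\]
are strictly positive real. We use this assumption in its Kalman-Yakubovich-Popov form: there are symmetric positive definite matrices $P_j$, vectors $q_j$, and numbers $\epsilon_j>0$, $\delta_j\in(0,d_j]$ such that, with $\tilde\delta_j:=\sqrt{2(d_j-\delta_j)}$,
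\begin{equation}\label{kyp}
P_jA_j+A_j^\top P_j=-q_jq_j^\top-\epsilon_jP_j,\qquad P_jb_j=c_j-\tilde\delta_jq_j .
\end{equation}

Our goal is a simpler proof of the main spectral result of \cite{MA}, Theorem~3 there. It gives the large eigenvalues of \eqref{model}--\eqref{control} up to an error $\cO(n^{-1})$. The original proof follows \cite{Guo1,Guo2}. It quotes from \cite{Naimark} a Birkhoff fundamental system, including the first correction terms, inserts it into the boundary conditions, and expands a $4\times4$ determinant to two orders. A determinant analysis also underlies the sharp asymptotics of \cite{BK} for other boundary conditions.

We shall use instead that the tip body hardly moves at high frequencies, so that the beam is almost clamped at both ends. The formula of \cite{MA} is the first order perturbation of this situation. It therefore suffices to know the eigenfunctions to \emph{leading} order, and this requires only an absorption estimate and three linear relations. Green's identity does the rest.

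The tools are classical. The change of variables is that of Barcilon and Gottlieb (see \cite{BK}), also used in \cite{Guo1,MA}. Working with a bounded kernel is the device behind Birkhoff's method. Testing with the unperturbed mode is Rayleigh's perturbation argument, and a resolvent perturbation method for fourth order operators with hinged ends appears in \cite{CPS}. Our contribution is to combine these ideas so that the higher order expansions are never needed.

In \S\ref{s2} we recall the semigroup setting and prove the spectral theorem. In \S\ref{s3}, which is independent of that proof, we treat the two results of \cite{MA} on the fully discrete finite element method (FEM). Theorem numbers of \cite{MA} refer to its arXiv version.

\section{Non-exponential decay}\label{s2}

All spaces in this section are complex, and the dot product is bilinear. On $V:=\{u\in H^2(0,L):u(0)=u_x(0)=0\}$ we use the coercive form
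\[
a(u,w):=\int_0^L\Lambda u_{xx}\overline{w_{xx}}\,dx+\sum_{j=1}^2k_j\,\gamma_ju\,\overline{\gamma_jw}.
\]
The state $z=(u,v,\zeta_1,\zeta_2,\xi,\psi)$ lies in the Hilbert space $\cH:=V\times L^2(0,L)\times\mathbb C^N\times\mathbb C^N\times\mathbb C\times\mathbb C$, with the norm given by
\[
2\|z\|^2:=a(u,u)+\int_0^L\mu|v|^2dx+\frac{|\xi|^2}{J}+\frac{|\psi|^2}{M}+\sum_{j=1}^2\zeta_j^*P_j\zeta_j .
\]
Let $X:=\{z\in\cH: v\in V,\ \xi=J\gamma_1v,\ \psi=M\gamma_2v\}$. Then \eqref{model}--\eqref{control} reads $z_t=\cA z$, where $D(\cA):=\{z\in X:u\in H^4(0,L)\}$ and
\[
\cA z:=\begin{bmatrix}
v\\ -\mu^{-1}(\Lambda u_{xx})_{xx}\\ A_1\zeta_1+b_1\gamma_1v\\ A_2\zeta_2+b_2\gamma_2v\\
-(\Lambda u_{xx})(L)-k_1\gamma_1u-c_1\cdot\zeta_1-d_1\gamma_1v\\
(\Lambda u_{xx})_x(L)-k_2\gamma_2u-c_2\cdot\zeta_2-d_2\gamma_2v
\end{bmatrix}.
\]
Integration by parts gives $\langle\cA z,\breve z\rangle=B(z,\breve z)$ for $z\in D(\cA)$ and $\breve z\in X$, with the following forms on $X$:
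\begin{equation}\label{B}
\begin{aligned}
B(z,\breve z)&:=\tfrac12a(v,\breve u)-\tfrac12a(u,\breve v)+B_0(z,\breve z),\\
B_0(z,\breve z)&:=\tfrac12\sum_{j=1}^2\Big[\breve\zeta_j^*P_j(A_j\zeta_j+b_j\gamma_jv)-(c_j\cdot\zeta_j+d_j\gamma_jv)\overline{\gamma_j\breve v}\Big].
\end{aligned}
\end{equation}
Since $\|z\|$ controls $\gamma_jv$, we have $|B_0(z,\breve z)|\le C\|z\|\,\|\breve z\|$. By \eqref{kyp},
\begin{equation}\label{diss}
-2\Re B(z,z)=\cD(z):=\sum_{j=1}^2\Big[\delta_j|\gamma_jv|^2+\frac12|q_j\cdot\zeta_j+\tilde\delta_j\gamma_jv|^2+\frac{\epsilon_j}2\zeta_j^*P_j\zeta_j\Big].
\end{equation}

We recall the standard well-posedness argument (cf.\ \cite{KT}). The equation $\cA z=\breve z$ determines $v=\breve u$, hence $\xi$ and $\psi$, and then $\zeta_1,\zeta_2$. What remains is a static problem for the coercive form $a$. It has a unique solution $u$, and $(\Lambda u_{xx})_{xx}=-\mu\breve v$ gives $\|u\|_{H^4}\le C\|\breve z\|$. So $\cA^{-1}$ is compact, and $\sigma(\cA)$ consists of eigenvalues without a finite accumulation point. As $\cA$ is dissipative by \eqref{diss}, the Lumer-Phillips theorem shows that it generates a contraction semigroup. Applying \eqref{diss} to an eigenvector, and using $0\le\cD(z)\le C\|z\|^2$, we obtain a constant $C_0$ with
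\begin{equation}\label{strip}
-C_0\le\Re\lambda\le0,\qquad\lambda\in\sigma(\cA).
\end{equation}

To state the theorem, we introduce
\[
h:=\int_0^L\Big(\frac\mu\Lambda\Big)^{1/4}dx,\qquad
y(x):=\frac1h\int_0^x\Big(\frac\mu\Lambda\Big)^{1/4}dx',\qquad
\rho:=(\mu^3\Lambda)^{-1/8}.
\]
Primes on functions denote derivatives in $y\in[0,1]$. If $u(x)=\rho(x)f(y(x))$, then $u_{xx}=\rho y_x^2\,Sf$, where
\[
Sf:=f''+r_1f'+r_0f,\qquad
r_1:=\frac{2\rho_xy_x+\rho y_{xx}}{\rho y_x^2}\in C^3,\qquad
r_0:=\frac{\rho_{xx}}{\rho y_x^2}\in C^2 .
\]
With the formal adjoint $S^*g=g''-(r_1g)'+r_0g$, the third derivatives in $S^*S$ cancel:
\begin{equation}\label{p}
S^*Sf=f''''+pf''+p'f'+p_0f,\qquad p:=r_1'+2r_0-r_1^2\in C^2[0,1],
\end{equation}
and $p_0:=r_0''-(r_0r_1)'+r_0^2$ is continuous. Finally we define the real constants
\begin{equation}\label{I}
I:=\int_0^1p\,dy,\qquad m:=hM^{-1}\mu(L)^{3/4}\Lambda(L)^{1/4}.
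\end{equation}
This $I$ is the constant of \cite{MA}; see Remark \ref{remI}.

\begin{theorem}\label{main}
For all large $n\in\mathbb N$, the operator $\cA$ has a pair of eigenvalues $\lambda_n,\overline{\lambda_n}$ with
\begin{equation}\label{asy}
\lambda_n=i\left[\left(\frac{(2n-1)\pi}{2h}\right)^2+\frac{4hM^{-1}\mu(L)^{3/4}\Lambda(L)^{1/4}-I}{2h^2}\right]+\cO(n^{-1}).
\end{equation}
The rest of $\sigma(\cA)$ is finite. Moreover, $\sup\{\Re\lambda:\lambda\in\sigma(\cA)\}=0$, and the system \eqref{model}--\eqref{control} is not exponentially stable.
\end{theorem}

We first reduce the eigenvalue equation to a scalar problem. For large $|\lambda|$, the equation $\cA z=\lambda z$ determines $v=\lambda u$ and $\zeta_j=\lambda(\gamma_ju)(\lambda-A_j)^{-1}b_j$. It is then equivalent to
\begin{equation}\label{evp}
\begin{gathered}
(\Lambda u_{xx})_{xx}+\lambda^2\mu u=0,\qquad u(0)=u_x(0)=0,\\
(\Lambda u_{xx})(L)=-K_1\gamma_1u,\qquad(\Lambda u_{xx})_x(L)=K_2\gamma_2u,
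\end{gathered}
\end{equation}
where $K_j:=M_j\lambda^2+\lambda\cG_j(\lambda)+k_j=M_j\lambda^2+\cO(|\lambda|)$ is holomorphic in $\lambda$. We substitute $u=\rho f(y)$. Since $\mu\rho^2dx=h\,dy$ and $\Lambda\rho^2y_x^4\,dx=h^{-3}dy$, testing with compactly supported functions turns the differential equation into $S^*Sf=-h^4\lambda^2f$. The boundary conditions become $f(0)=f'(0)=0$ and $\cB_1f=\cB_2f=0$, with
\begin{align*}
\cB_1f&:=f'(1)+\beta f(1)+\frac{(\Lambda y_x)(L)}{K_1}\,(Sf)(1),\\
\cB_2f&:=f(1)-\frac{(\Lambda y_x^3)(L)}{K_2}\,\big(f'''(1)+\ell f\big).
\end{align*}
Here $\beta:=(\rho_x/(\rho y_x))(L)$, and $\ell f$ is a linear combination of $f(1),f'(1),f''(1)$ whose coefficients do not depend on $\lambda$.

Next we fix $R>0$ and write
\begin{equation}\label{par}
\lambda=ih^{-2}(\tau^2+s),\qquad\tau>0\text{ large},\quad s\in\mathbb C,\quad|s|\le R.
\end{equation}
All $\cO$-terms below refer to $\tau\to\infty$ and are uniform in $s$ and $y$. We measure functions in the norm
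\[
|f|_\tau:=\max_{0\le j\le3}\ \tau^{-j}\sup_{[0,1]}|f^{(j)}|.
\]
By \eqref{p}, the differential equation takes the form
\begin{equation}\label{ode}
f''''-\tau^4f=g,\qquad g:=2s\tau^2f-pf''-p'f'+(s^2-p_0)f=\cO(\tau^2)|f|_\tau .
\end{equation}
From $K_j=-M_jh^{-4}\tau^4(1+\cO(\tau^{-2}))$ and $(\Lambda y_x^3)(L)=Mmh^{-4}$ we get
\begin{align}
\cB_1f&=f'(1)+\beta f(1)+\cO(\tau^{-2})|f|_\tau,\label{B1}\\
\cB_2f&=f(1)+m\tau^{-4}f'''(1)+\cO(\tau^{-2})|f|_\tau.\label{B2}
\end{align}

We shall compare $f$ with the following solution of $\varphi''''=\tau^4\varphi$:
\[
\varphi(y):=\sin\tau y-\cos\tau y+e^{-\tau y}-(\sin\tau+\cos\tau)e^{-\tau(1-y)}.
\]
It satisfies $|\varphi|_\tau=\cO(1)$ and, up to errors $\cO(\tau^3e^{-\tau})$,
\begin{equation}\label{phi}
\begin{gathered}
\varphi(0)=\varphi'(0)=\varphi'(1)=0,\qquad\varphi''(0)=2\tau^2,\\
\varphi(1)=-2\cos\tau,\qquad\varphi'''(1)=-2\tau^3(\sin\tau+\cos\tau).
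\end{gathered}
\end{equation}
In the next lemma we impose only three of the four boundary conditions.

\begin{lemma}\label{shape}
For large $\tau$ and $|s|\le R$, the solutions of \eqref{ode} with
\begin{equation}\label{three}
f(0)=f'(0)=\cB_1f=0
\end{equation}
are the multiples of one solution $f_s$, normalized by $f_s''(0)=2\tau^2$. It depends holomorphically on $s$, and
\begin{equation}\label{close}
|f_s-\varphi|_\tau=\cO(\tau^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ solve \eqref{ode}, \eqref{three}. The function
\[
E(y):=-\frac{\sin\tau|y|+e^{-\tau|y|}}{4\tau^3}
\]
is $C^2$, and $E'''$ jumps by $1$ at the origin. So $E$ is a fundamental solution of $\frac{d^4}{dy^4}-\tau^4$, and $|E^{(j)}|\le\tau^{j-3}$ for $j\le3$. Hence
\[
f(y)=C_1\sin\tau y+C_2\cos\tau y+C_3e^{-\tau y}+C_4e^{-\tau(1-y)}+w(y),
\]
where $w(y):=\int_0^1E(y-\eta)g(\eta)\,d\eta$ satisfies $|w|_\tau\le\tau^{-3}\sup|g|=\cO(\tau^{-1})|f|_\tau$. Put $\nu:=\sum_j|C_j|$. Then $|f|_\tau\le\nu+|w|_\tau$, so for large $\tau$ we have $|f|_\tau\le2\nu$ and $|w|_\tau=\cO(\nu/\tau)$.

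By \eqref{three} and \eqref{B1}, $f(0)=f'(0)=0$ and $\tau^{-1}f'(1)=\cO(\nu/\tau)$. This means that the three numbers
\[
C_2+C_3,\qquad C_1-C_3,\qquad C_1\cos\tau-C_2\sin\tau+C_4
\]
are $\cO(\nu/\tau)$. Therefore
\[
(C_1,C_2,C_3,C_4)=C_1\,(1,-1,1,-\sin\tau-\cos\tau)+\cO(\nu/\tau).
\]
For large $\tau$ this implies $\nu=\cO(|C_1|)$, and so
\begin{equation}\label{apriori}
|f-C_1\varphi|_\tau=\cO(|C_1|/\tau),\qquad f''(0)=2\tau^2C_1\big(1+\cO(\tau^{-1})\big).
\end{equation}

In particular, $f''(0)=0$ forces $f=0$. The linear map $f\mapsto(f(0),f'(0),f''(0),\cB_1f)$ on the four-dimensional solution space of \eqref{ode} is thus injective, hence bijective. We let $f_s$ be the preimage of $(0,0,2\tau^2,0)$. Solutions of the initial value problem depend holomorphically on $s$. So the matrix of this map in terms of the initial data is holomorphic, and so are its inverse and $f_s$. For $f=f_s$, \eqref{apriori} gives $C_1=1+\cO(\tau^{-1})$ and then \eqref{close}.
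\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemma \ref{shape}, the number \eqref{par} is an eigenvalue if and only if $\cB_2f_s=0$. We abbreviate $f:=f_s$.

\emph{Existence and asymptotics.} Let $s_*:=2m-I/2$ and $R>|s_*|$. We take $\tau=\tau_n:=(n-\frac12)\pi$, so that $\cos\tau=0$ and $\theta:=\sin\tau=\pm1$. From \eqref{close}, \eqref{phi}, and then \eqref{B1},
\begin{equation}\label{traces}
f(1)=\cO(\tau^{-1}),\qquad f'''(1)=-2\theta\tau^3+\cO(\tau^2),\qquad f'(1)=\cO(\tau^{-1}).
\end{equation}
We compute $\int_0^1g\varphi\,dy$ in two ways. First, Green's identity gives
\[
\int_0^1g\varphi\,dy=\big[f'''\varphi-f''\varphi'+f'\varphi''-f\varphi'''\big]_0^1=2\theta\tau^3f(1)+\cO(\tau).
\]
Indeed, the first two products are exponentially small at both ends by \eqref{phi}, the last two vanish at $y=0$, and $f'(1)\varphi''(1)=\cO(\tau)$.

Second, \eqref{ode} and \eqref{close} give $g=2s\tau^2\varphi-p\varphi''+\cO(\tau)$. Both $\varphi$ and $-\tau^{-2}\varphi''$ are bounded, and they differ from $\sin\tau y-\cos\tau y$ by exponentials whose $L^1$-norm is $\cO(\tau^{-1})$. Hence
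\[
\int_0^1g\varphi\,dy=\tau^2\int_0^1(2s+p)(1-\sin2\tau y)\,dy+\cO(\tau)=\tau^2(2s+I)+\cO(\tau),
\]
where the oscillating term was integrated by parts once.

Comparing the two results, we find
\begin{equation}\label{tip}
\theta\tau f(1)=s+\tfrac12I+\cO(\tau^{-1}).
\end{equation}
We insert \eqref{tip} and \eqref{traces} into \eqref{B2} and obtain
\[
\theta\tau\,\cB_2f_s=s-s_*+\cO(n^{-1}),\qquad|s|\le R.
\]
The left side is holomorphic in $s$. By Rouch\'e's theorem, for large $n$ it has exactly one zero $s_n$ in $|s|<R$, and then $s_n=s_*+\cO(n^{-1})$. So $\lambda_n:=ih^{-2}(\tau_n^2+s_n)$ is an eigenvalue that satisfies \eqref{asy}. Since $\cA$ has real coefficients, $\overline{\lambda_n}$ is an eigenvalue as well.

\emph{No other large eigenvalues.} Let $\lambda$ be an eigenvalue of large modulus with $\Im\lambda\ge0$. By \eqref{strip} it has the form \eqref{par}, with $\tau=h\sqrt{\Im\lambda}$ and $|s|\le h^2C_0$. Now $\cB_2f=0$ and \eqref{B2} give $f(1)=\cO(\tau^{-1})$, while \eqref{close} gives $f(1)=-2\cos\tau+\cO(\tau^{-1})$. Thus $\tau=\tau_n+\cO(\tau^{-1})$ for some $n$. It follows that $\lambda=ih^{-2}(\tau_n^2+\tilde s)$, where $|\tilde s|$ is bounded independently of $\lambda$. Taking $R$ above this bound in the first step, we conclude from the uniqueness of the zero that $\lambda=\lambda_n$.

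\emph{Stability.} By \eqref{asy}, $\Re\lambda_n\to0$. Together with \eqref{strip} this gives $\sup\Re\sigma(\cA)=0$. Finally, $1\ge\|e^{t\cA}\|\ge\sup_ne^{t\Re\lambda_n}=1$ for all $t\ge0$, which excludes exponential stability.
\end{proof}

\begin{remark}\label{remI}
In \cite{MA}, $I$ is the integral of the coefficient $\tilde\alpha_2$ of the second derivative in the normal form of \eqref{evp}. That normal form uses the same variable $y$, and its weight $\exp(-\frac14\int\alpha_3\,dy)$ is a constant multiple of $\rho$. Hence $\tilde\alpha_2=p$. The expression displayed for the intermediate coefficient $\alpha_2$ in the arXiv version of \cite{MA} omits a factor $y_x^{-4}$, and it has to be read with this factor. Explicitly, with $l_1:=\ln\Lambda$ and $l_2:=\ln\mu$ as functions of $y$, \eqref{p} gives
\[
p=-\tfrac14(3l_1+5l_2)''-\tfrac1{32}\big(5l_1'^{\,2}+6l_1'l_2'+5l_2'^{\,2}\big),
\]
in agreement with \cite{BK}.
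\end{remark}

\begin{remark}
The eigenfunction asymptotics noted in \cite{MA} are contained in \eqref{close}. One also obtains the leading term of $\Re\lambda_n$. Multiply \eqref{evp} by $\bar u$, integrate, take the imaginary part, and use $\lambda\cG_j(\lambda)=d_j\lambda+\cO(1)$. This yields
\[
2\Re\lambda_n\Big(\int_0^L\mu|u|^2dx+\sum_jM_j|\gamma_ju|^2\Big)=-\sum_j\big(d_j+\cO(n^{-2})\big)|\gamma_ju|^2 .
\]
For $u=\rho f_{s_n}$ the bracket on the left is $h+\cO(n^{-1})$. Moreover, $\gamma_1u=\cO(n^{-2})$ by \eqref{B1}, and $|\gamma_2u|=2m\rho(L)/\tau_n+\cO(n^{-2})$ by \eqref{tip}. Since $\rho(L)^2=h/(Mm)$,
\[
\Re\lambda_n=-\frac{2d_2m}{M\tau_n^2}+\cO(n^{-3}).
\]
\end{remark}

\section{Dissipative FEM method}\label{s3}

The form \eqref{B} also gives short proofs of Theorems 8 and 9 of \cite{MA}. We use the standard energy method with an elliptic projection (cf.\ \cite{Baker}), in a first order formulation similar to that of \cite{HHS}. All spaces are now real, and we identify $z\in X$ with $(u,v,\zeta_1,\zeta_2)$.

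\subsection{Fully discrete scheme}
Let $W\subset V$ be finite dimensional and $X_W:=W\times W\times\mathbb R^N\times\mathbb R^N$. Put $t_n:=n\Delta t$. For any sequence, the superscript $n+\frac12$ denotes the mean of the terms $n$ and $n+1$. Given $z^0\in X_W$, the Crank-Nicolson scheme of \cite{MA} determines $z^{n+1}\in X_W$ by
\begin{equation}\label{CN}
\langle z^{n+1}-z^n,w\rangle=\Delta t\,B(z^{n+1/2},w),\qquad\forall w\in X_W .
\end{equation}
Testing in the four components separately gives the four equations of \cite{MA}. The first of them is $u^{n+1}-u^n=\Delta t\,v^{n+1/2}$.

\begin{theorem}
For every $\Delta t>0$ the scheme \eqref{CN} is uniquely solvable, and
\[
\|z^{n+1}\|^2=\|z^n\|^2-\Delta t\,\cD(z^{n+1/2}).
\]
\end{theorem}

\begin{proof}
Take $w=z^{n+1}+z^n$ and use \eqref{diss}. In particular, $z^n=0$ implies $z^{n+1}=0$. So the square linear system for $z^{n+1}$ is invertible.
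\end{proof}

\subsection{Error estimate}
Let $W$ consist of the Hermite cubics in $V$ on a uniform mesh of width $\Delta x$, and let $Q:V\to W$ be the $a$-orthogonal projection. By C\'ea's lemma and the interpolation estimate for Hermite cubics \cite{SF},
\begin{equation}\label{ritz}
\|w-Qw\|_{H^2}\le C(\Delta x)^2\|w\|_{H^4},\qquad w\in V\cap H^4(0,L).
\end{equation}
We set $\Pi z:=(Qu,Qv,\zeta_1,\zeta_2)$.

\begin{theorem}
Let $z=(u,u_t,\zeta_1,\zeta_2)$ solve \eqref{model}--\eqref{control}, with $u\in H^2(0,T;V\cap H^4)\cap H^4(0,T;V)$ and $\zeta_j\in H^3(0,T;\mathbb R^N)$. Then, for every $\Delta t>0$ and $t_n\le T$,
\begin{multline*}
\|z^n-z(t_n)\|\le\|z^0-\Pi z(0)\|+C(\Delta x)^2\|u\|_{H^2(0,T;H^4)}\\
+C(\Delta t)^2\Big(\|u_{tt}\|_{H^2(0,T;H^2)}+\sum_{j=1}^2\|(\zeta_j)_{tt}\|_{H^1(0,T)}\Big),
\end{multline*}
where $C$ depends only on $T$ and on the coefficients of the model.
\end{theorem}

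\begin{proof}
Let $\eta:=z-\Pi z$, $\eta^n:=\eta(t_n)$, and $e^n:=z^n-\Pi z(t_n)\in X_W$. The error of the trapezoidal rule is
\begin{align*}
\vartheta^n&:=z(t_{n+1})-z(t_n)-\frac{\Delta t}2\big(z_t(t_{n+1})+z_t(t_n)\big)\\
&\phantom{:}=-\frac12\int_{t_n}^{t_{n+1}}(t-t_n)(t_{n+1}-t)\,z_{ttt}\,dt .
\end{align*}
We average the identity $\langle z_t,w\rangle=B(z,w)$ over the two times $t_n,t_{n+1}$ and subtract it from \eqref{CN}. For $w\in X_W$ we have $B(\eta,w)=B_0(\eta,w)$, by the definition of $Q$. Therefore
\[
\langle e^{n+1}-e^n,w\rangle=\Delta t\,B(e^{n+1/2},w)-\Delta t\,B_0(\eta^{n+1/2},w)+\langle\eta^{n+1}-\eta^n-\vartheta^n,w\rangle .
\]
For $w=e^{n+1}+e^n$ the first term on the right is nonpositive, by \eqref{diss}. Since $B_0$ is bounded and $\|w\|\le\|e^{n+1}\|+\|e^n\|$, it follows that
\[
\|e^{n+1}\|\le\|e^n\|+C\Delta t\,\|\eta^{n+1/2}\|+\|\eta^{n+1}-\eta^n\|+\|\vartheta^n\| .
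\]
Summing, and using $z^n-z(t_n)=e^n-\eta^n$, we obtain
\[
\|z^n-z(t_n)\|\le\|e^0\|+(1+CT)\max_{[0,T]}\|\eta\|+\int_0^T\|\eta_t\|\,dt+\frac{(\Delta t)^2}8\int_0^T\|z_{ttt}\|\,dt .
\]
On $X$ we have $\|z\|\le C(\|u\|_{H^2}+\|v\|_{H^2}+|\zeta_1|+|\zeta_2|)$. This bounds the last integral as claimed. Together with \eqref{ritz} it also gives $\|\eta\|_{H^1(0,T;\cH)}\le C(\Delta x)^2\|u\|_{H^2(0,T;H^4)}$, which controls both terms containing $\eta$.
\end{proof}

\end{document}
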